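\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\Z{\mathbb Z}
\newcommand\qBr{\mathfrak B}
\newcommand\se{\mathsf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Semisimplicity and Gram determinants]{Semisimplicity and Gram determinants for algebras with a Jones basic construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the Goodman--Wenzl semisimplicity criterion to all towers with a Jones basic construction, with no cellular structure and with any loop parameter. When the quotient algebras form a projective tower of symmetric algebras, we compute every Gram determinant from the weights of the Markov trace. Applications include the $q$-Brauer and Kadar--Yu algebras.
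\end{abstract}
\maketitle

\section{Introduction}
We show that the Markov trace on a tower of algebras $A_n$ with a Jones basic construction controls the individual cell modules, and not only the semisimplicity of $A_n$.

Let $Q_n$ be the quotient of $A_n$ by the ideal generated by its Temperley--Lieb elements. Let $n_0$ be the first level at which the Markov trace is degenerate, and $n_1+1$ the first level at which $Q_n$ is not semisimple. Goodman and Wenzl \cite{GW}, building on \cite{W1,W2}, proved that $A_n$ is semisimple exactly for $n\le\min\{n_0,n_1\}$. They assume twelve axioms, among them cellularity, a generic ground ring of characteristic zero, and invertibility of the loop parameter $\delta$. They point out that their method does not recover all the information in the Gram determinants.

Our first result, Theorem \ref{thm:ss}, is a necessary and sufficient condition for semisimplicity that uses only the relations of the basic construction. It holds over any field and includes $\delta=0$. For $\delta\ne0$ it becomes the condition $n\le\min\{n_0,n_1\}$.

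Our main result, Theorem \ref{thm:gram}, treats one module at a time. Let $S^\la$ be a generically simple $Q_k$-module, and let $D_\la$ be its Markov weight multiplied by its Schur element. The canonical pairing on the corresponding standard module $\Delta_n(S^\la)$ has determinant
\begin{equation}\label{eq:P}
P_n(\la)=\prod_{\mathfrak t}\ \prod_{(\mu\searrow\nu)\in\mathfrak t}\frac{D_\mu}{D_\nu}.
\end{equation}
Here $\mathfrak t$ runs over the walks of length $n$ to $\la$ on the branching diagram of $(Q_j)$, and the inner product is over the downward steps of $\mathfrak t$. After specialization to a field, $\Delta_n(S^\la)$ is simple if and only if $S^\la$ is simple and $P_n(\la)\neq0$. (One boundary case, at $k=0$, is treated separately.) The specialized algebras $Q_j$ need not be semisimple.

For the Brauer and BMW algebras, Rui and Si found recursions for the Gram determinants by means of seminormal forms, and decided when they vanish \cite{RS1,RS2,RS3}. For the $q$-Brauer algebras, Rui, Si and Song \cite{RSS} determined semisimplicity when $\delta\ne0$ and left the Gram determinants open. For the Kadar--Yu algebras, Morris and Martin \cite{MM} treated the modules with one cup and raised the problem of finding all the determinants. We solve both problems. For the Brauer, BMW and $q$-Brauer algebras we evaluate \eqref{eq:P} in closed form and find its zeros. This gives a version of the Goodman--Wenzl criterion for a single module: $P_{|\la|+2s}(\la)$ is non-zero precisely when $D_\la/D_\mu$ can be specialized for every $\mu$ obtained by adding at most $s$ boxes to $\la$. We also settle semisimplicity of the $q$-Brauer algebras at $\delta=0$.

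Products over paths for Gram determinants are familiar for the Temperley--Lieb algebras, and were obtained for type $A$ webs in \cite{MSp}. Our standard modules and their restriction rule are of the kind studied in \cite{CMPX,GG}. The new point is that the restriction sequence splits both over the ground ring and, orthogonally, over its fraction field, and that the trace computes the pairing on the orthogonal complement. No Jucys--Murphy elements are needed. The determinant formula does require a hypothesis on $(Q_j)$, axiom $(\mathrm S_m)$ below. It holds at all levels in our examples. Under the axioms of \cite{GW} it holds after localization up to level $n_1$.

Section \ref{sec:main} contains the general theorems, Section \ref{sec:ex} verifies the axioms in the examples, and Section \ref{sec:explicit} gives the explicit results.

\section{Preliminaries}
All modules are finitely generated. A superscript $K$ denotes extension of scalars to $K$, and $\doteq$ denotes equality up to a unit of the ground ring. We will use that a finite dimensional algebra is semisimple if and only if each of its elements $a$ can be written as $aba$.

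\subsection{Symmetric algebras}
Let $Q$ be an algebra, free of finite rank over an integral domain $R$ with fraction field $F$. A trace $\tau:Q\to R$ is \emph{symmetrizing} if $(a,b)\mapsto\tau(ab)$ is a perfect pairing. For any left $Q$-module $W$, composition with $\tau$ is then an isomorphism of right $Q$-modules
\begin{equation}\label{eq:dual}
W^\vee:=\Hom_Q(W,Q)\ \cong\ W^*:=\Hom_R(W,R).
\end{equation}
If $W$ is projective, then $W^\vee\otimes_QM=\Hom_Q(W,M)$ for every $M$. If $Q^F$ is split semisimple, the \emph{Schur element} of its simple component $\la$ is $c_\la=1/\tau(p)$, where $p$ is a minimal idempotent of that component.

\subsection{Walks on branching diagrams}\label{sec:walks}
Let $Q_0^F\to Q_1^F\to\cdots$ be unital homomorphisms of split semisimple algebras, and let $\Gamma=\coprod\Gamma_j$ be their branching diagram. Multiple edges are allowed. We write $\nu\nearrow\la$ for an edge from $\Gamma_{j-1}$ to $\Gamma_j$, and $|\la|=j$ if $\la\in\Gamma_j$.

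A \emph{walk} starts in $\Gamma_0$ and traverses edges in either direction. It is counted with multiplicity equal to the dimension of the simple module at which it starts. Let $b_n(\la)$ be the number of walks of length $n$ that end at $\la$. Given $D_\la\in F^\times$ for all $\la$, define $P_n(\la)$ by \eqref{eq:P} when $n-|\la|$ is even and non-negative. Then $P_{|\la|}(\la)=1$. Sorting walks by their last step gives, for $n>|\la|$,
\begin{equation}\label{eq:rec}
P_n(\la)=\prod_{\nu\nearrow\la}P_{n-1}(\nu)\ \prod_{\la\nearrow\mu}P_{n-1}(\mu)\Bigl(\frac{D_\mu}{D_\la}\Bigr)^{b_{n-1}(\mu)}.
\end{equation}

\section{Towers with a Jones basic construction}\label{sec:main}
\subsection{Axioms}
Let $A_0\subseteq A_1\subseteq\cdots$ be algebras with a common identity, each free of finite rank over a commutative ring $R$, with $A_0$ an $R$-module summand of $A_1$. We call this a \emph{Jones tower} if elements $e_n\in A_{n+1}$, $n\ge1$, are given such that:
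\begin{enumerate}
\item[(J1)] $e_ne_{n+1}e_n=e_n$ and $e_{n+1}e_ne_{n+1}=e_{n+1}$.
\item[(J2)] $e_n$ commutes with $A_{n-1}$, and $e_nA_ne_n\subseteq A_{n-1}e_n$.
\item[(J3)] $A_{n+1}e_n=A_ne_n$, $\ e_nA_{n+1}=e_nA_n$, and $x\mapsto xe_n$ is injective on $A_n$.
\end{enumerate}
Put $J_0=J_1=0$ and $J_{n+1}=A_{n+1}e_nA_{n+1}=A_ne_nA_n$, and let $Q_n=A_n/J_n$. A bar denotes the image in $Q_n$. By (J1), $J_n\subseteq J_{n+1}$, so there are homomorphisms $Q_n\to Q_{n+1}$.

The equation $e_nxe_n=E_n(x)e_n$ defines an $A_{n-1}$-bimodule map $E_n:A_n\to A_{n-1}$. We do not normalize it. Write $E^m_k=E_{k+1}\cdots E_m:A_m\to A_k$. By (J1), $E_{n+1}(e_n)=1$, so
\begin{equation}\label{eq:split}
E_{n+1}(xe_n)=x=E_{n+1}(e_nx)\qquad(x\in A_n).
\end{equation}
It follows that the axioms are left-right symmetric, that $E_n$ is onto for $n\ge2$, and that $A_n$ is a summand of the right $A_n$-module $A_{n+1}$ for $n\ge1$. It also follows that the axioms survive extension of scalars.

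\begin{remark}
These conditions are axioms (7)--(9) of \cite{GW}, together with $e_nA_{n+1}=e_nA_n$. The latter also holds in the setting of \cite{GW}. Indeed, let $y\in A_{n+1}$ and $x=E_{n+1}(e_ny)$. Then $E_{n+1}$ vanishes on $A_{n+1}e_n(y-x)=A_ne_n(y-x)$. Generic faithfulness of the trace gives $e_ny=e_nx$.
\end{remark}

Call $E^m_k$ \emph{non-degenerate} if $x\in A_m$ and $E^m_k(A_mx)=0$ imply $x=0$.

\begin{lemma}\label{lem:chain}
$E^m_k$ is non-degenerate if and only if $E_{k+1},\dots,E_m$ are all non-degenerate.
\end{lemma}
\begin{proof}
Let $k<j\le m$, and let $x\in A_j$ satisfy $E_j(A_jx)=0$. Then $E^m_k(yx)=E^j_k(E^m_j(y)x)=0$ for all $y\in A_m$. This proves one direction. Conversely, if $E^m_k(A_mx)=0$, then $E^{m-1}_k(A_{m-1}E_m(yx))=0$ for all $y\in A_m$. By induction $E_m(A_mx)=0$, and so $x=0$.
\end{proof}

The next lemma is the algebraic form of bending strands. Let $k\le m$ and $n=2m-k$. For $k\le j\le m$ put
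$$f_j=e_{j+1}e_{j+3}\cdots e_{2m-j-1}\qquad(m-j\text{ factors}),$$
and set $f=f_k$, $\ w=f_mf_{m-1}\cdots f_k$ and $w'=f_k\cdots f_{m-1}f_m$. These elements commute with $A_k$. By (J3), $a\mapsto af$ is injective on $A_k$.

\begin{lemma}\label{lem:bend}
The maps $x\mapsto xw$ and $x\mapsto w'x$ are bijections from $A_m$ onto $A_nf$ and $fA_n$ respectively. Moreover, $w'xw=E^m_k(x)f$ for $x\in A_m$.
\end{lemma}
\begin{proof}
We use descending induction on $k$, the case $k=m$ being trivial. Write $f_k=f^-e_{n-1}=e_{k+1}f^+$, where $f^-$ and $f^+$ omit the last and the first factor. Applying (J1) to one factor at a time gives
$$f^-f_{k+1}f^-=f^-,\qquad f_{k+1}f^-f_{k+1}=f_{k+1},\qquad f^+f_{k+1}f^+=f^+.$$
So right multiplication by $f^-$ is a bijection $A_{n-1}f_{k+1}\to A_{n-1}f^-$. By (J3), right multiplication by $e_{n-1}$ is a bijection $A_{n-1}f^-\to A_nf_k$. This proves the assertion about $w$, and the one about $w'$ is symmetric. Finally, $b=E^m_{k+1}(x)$ commutes with $f^+$, so
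$$w'xw=f_kbf_{k+1}f_k=e_{k+1}b\,f^+f_{k+1}f^+e_{k+1}=e_{k+1}be_{k+1}f^+=E^m_k(x)f_k.\qedhere$$
\end{proof}

\subsection{Semisimplicity theorem}
The sufficiency in the following theorem is proved by Wenzl's argument \cite{W1}. For the necessity, Lemma \ref{lem:bend} replaces the count of dimensions of cell modules in \cite{GW}.

\begin{theorem}\label{thm:ss}
Let $(A_j)$ be a Jones tower over a field. Let $n\ge2$, and let $\epsilon\in\{0,1\}$ have the parity of $n$. Then $A_n$ is semisimple if and only if $Q_n,Q_{n-2},\dots,Q_\epsilon$ are semisimple and $E^{n-1}_\epsilon$ is non-degenerate.
\end{theorem}
\begin{proof}
Put $A=A_{n-2}$, $B=A_{n-1}$, $e=e_{n-1}$ and $E=E_{n-1}$. In both directions we use induction on $n$, Lemma \ref{lem:chain}, and the equality $A_\epsilon=Q_\epsilon$.

Suppose the conditions hold. Then $A$ is semisimple and $E$ is non-degenerate. The map $x\mapsto E(\,\cdot\,x)$ from $B$ to $\Hom_A(B,A)$ is injective. Since $A$ is semisimple, the two spaces have equal dimension, and the map is bijective. Give $B\otimes_AB$ the product $(x\otimes y)(x'\otimes y')=xE(yx')\otimes y'$. Then $x\otimes y\mapsto E(\,\cdot\,x)y$ is an anti-isomorphism onto the semisimple algebra $\End_A(B)$. Also $x\otimes y\mapsto xey$ is a homomorphism onto $J_n$. Hence the ideal $J_n$ is a semisimple algebra with identity, and $A_n\cong J_n\times Q_n$ is semisimple.

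Suppose $A_n$ is semisimple. Then so is $Q_n$. For $a\in A$, choose $y\in A_n$ with $ae=(ae)y(ae)$, and write $eye=be$ with $b\in A$. Then $ae=abae$, so $a=aba$. Thus $A$ is semisimple. It remains to show that $E_{n-1}$ is non-degenerate, and that $E_{n-2}$ is too if $n\ge4$.

Let $n=2m-k$ with $0\le k\le m$, and suppose $E^m_k(A_mx)=0$. By Lemma \ref{lem:bend}, $fA_nxw=w'A_mxw=0$. Since $xw\in A_nf$, we get $(xw)A_n(xw)=0$. Therefore $xw=0$, and $x=0$. Now take $(k,m)=(n-2,n-1)$ and, if $n\ge4$, also $(k,m)=(n-4,n-2)$.
\end{proof}

\begin{corollary}\label{cor:GW}
Let $(A_j)$ be a Jones tower over a field $K$, with $A_0=K$ and $e_j^2=\delta e_j$, $\delta\ne0$. Put $\tr=\delta^{-j}E^j_0$ on $A_j$. Let $n_0\le\infty$ be the least $j$ for which the form $\tr(xy)$ on $A_j$ is degenerate, and let $n_1+1\le\infty$ be the least $j$ for which $Q_j$ is not semisimple. Then $A_n$ is semisimple if and only if $n\le\min\{n_0,n_1\}$.
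\end{corollary}
\begin{proof}
The cases $n\le1$ are trivial, and sufficiency follows from the theorem and Lemma \ref{lem:chain}. If $a\in A_{j-1}$ and $a=aba$ with $b\in A_j$, then $\delta a=aE_j(b)a$. So if $A_n$ is semisimple, all $A_j$ with $j\le n$ are semisimple, and $n\le n_1$. The theorem, applied to $A_n$ and $A_2$, shows that $E_1,\dots,E_{n-1}$ are non-degenerate. Hence $n\le n_0$.
\end{proof}

This contains the main theorem of \cite{GW}. It is not even necessary that $\tr$ be a trace.

\subsection{Standard modules}
Let $n=2m-k$ as before. For a $Q_k$-module $M$, the \emph{standard module} is
$$\Delta_n(M)=A_nf\otimes_{A_k}M.$$
It carries a pairing $fA_n\times\Delta_n(M)\to M$, given by $\langle fa,bf\otimes v\rangle=cv$, where $fabf=cf$ and $c\in A_k$. We have $\langle\eta a,\xi\rangle=\langle\eta,a\xi\rangle$ for $a\in A_n$. Lemma \ref{lem:bend} identifies this pairing with the map
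$$\gamma^m_M:A_m\otimes_{A_k}M\to\Hom_{A_k}(A_m,M),\qquad x\otimes v\mapsto\bigl(y\mapsto E^m_k(yx)v\bigr).$$

\begin{proposition}\label{prop:simple}
Let the ground ring be a field.
\begin{enumerate}
\item Suppose $k\ge1$ or $E_1$ is onto. Then $\Delta_n(M)$ is simple if and only if $M$ is simple and $\gamma^m_M$ is injective.
\item If $\gamma^m_M$ is not injective, neither is $\gamma^{m+1}_M$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume $M\ne0$. The map $E^m_k$ is onto. So for each submodule $M'\subseteq M$, pairing $fA_n$ with the image of $\Delta_n(M')$ gives exactly $M'$. Thus distinct submodules of $M$ give distinct submodules of $\Delta_n(M)$, and $\ker\gamma^m_M$ is a proper submodule. This proves necessity. Conversely, let $0\ne\xi\in\Delta_n(M)$. Then $fA_n\xi=f\otimes\langle fA_n,\xi\rangle=f\otimes M$, which generates $\Delta_n(M)$.

(2) Here $m>k$, so $m\ge1$, and $A_m\otimes M$ embeds in $A_{m+1}\otimes M$ by \eqref{eq:split}. The embedding maps kernel into kernel, because $E^{m+1}_k(yx)=E^m_k(E_{m+1}(y)x)$ for $x\in A_m$.
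\end{proof}

\subsection{Gram determinant theorem}
For the rest of this section, $R$ is an integral domain with fraction field $F$, and $K$ is a field with a homomorphism $R\to K$ whose kernel is $\mathfrak p$. As in \cite{GW}, elements of $R_{\mathfrak p}$ are called \emph{$K$-evaluable}. We add two axioms.
\begin{enumerate}
\item[(T)] Every $Q_j^F$ is split semisimple. There is a functional $\Tr_0$ on $A_0^F$ such that $\Tr_j=\Tr_0\circ E^j_0$ is a non-degenerate trace on $A_j^F$ for every $j$.
\item[$(\mathrm S_m)$] For $j\le m$, the algebra $Q_j$ is $R$-free and has a symmetrizing trace $\tau_j$, and each simple $Q_j^F$-module has an $R$-free form. For $1\le j\le m$, $Q_j$ is projective as a left and as a right $Q_{j-1}$-module.
\end{enumerate}
Let $\Gamma$ be the branching diagram of $(Q_j^F)$. For $\la\in\Gamma_j$, let $S^\la$ be any $R$-free form of the simple module $\la$, and put $S^\la_K=S^\la\otimes_RK$.

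\begin{remark}
The axioms of \cite{GW} include (T). They imply $(\mathrm S_m)$ over $R_{\mathfrak p}$ whenever $m\le n_1$. Indeed, for $j\le n_1$, the map from $Q_j$ to the product of the endomorphism algebras of its cell modules is an isomorphism over $K$, hence over $R_{\mathfrak p}$. A product of matrix algebras is symmetric, and its $R_{\mathfrak p}$-free modules are projective.
\end{remark}

By Theorem \ref{thm:ss}, $A_j^F$ is semisimple. Let $z_j$ be the central idempotent with $J_j^F=(1-z_j)A_j^F$, and identify $Q_j^F$ with $z_jA_j^F$. The \emph{weight} of $\la\in\Gamma_j$ is $d_\la=\Tr_j(p)\ne0$, where $p\in z_jA_j^F$ is a minimal idempotent of type $\la$. This is the quantity $d_\la^F$ of \cite{GW}. Put
$$D_\la=c_\la d_\la,$$
where $c_\la$ is the Schur element for $\tau_j$. Let $\mathbf D_j$ be the central element of $Q_j^F$ that acts as $D_\la$ on $S^\la_F$. For $k\le l\le m$ put $\theta_{k,l}=\mathbf D_k^{-1}\mathbf D_l\in Q_l^F$. It commutes with the image of $Q_k$.

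Comparing values on minimal idempotents gives $\tau_j(\bar a)=\Tr_j(a\mathbf D_j^{-1})$ for $a\in A_j^F$, the inverse being taken in $z_jA_j^F$. Consequently
\begin{equation}\label{eq:theta}
\tau_k\bigl(\overline{E^l_k(z_lb)}\bigr)=\Tr_l(z_lb\,\mathbf D_k^{-1})=\tau_l(\bar b\,\theta_{k,l})\qquad(b\in A_l^F).
\end{equation}

Consider the right and left $Q_k$-modules
$$V^m_k=A_m\otimes_{A_k}Q_k=A_m/A_mJ_k,\qquad W^m_k=Q_k\otimes_{A_k}A_m=A_m/J_kA_m.$$
The pairing $(y,x)\mapsto\overline{E^m_k(yx)}$ defines a homomorphism $\gamma^m_k:V^m_k\to(W^m_k)^\vee$.

\begin{theorem}\label{thm:gram}
Assume {\rm(T)} and $(\mathrm S_m)$. Let $k\le m$ and $n=2m-k$. Then $V^m_k$ and $W^m_k$ are projective over $Q_k$, and there is an isomorphism of right $Q_k$-modules $\Phi^m_k:V^m_k\to(W^m_k)^\vee$ with the following property. For every $\la\in\Gamma_k$, the space $V^m_k\otimes_{Q_k}S^\la_F\cong\Delta_n(S^\la_F)$ has dimension $b_n(\la)$, and the determinant of $(\Phi^m_k)^{-1}\gamma^m_k$ on it is $P_n(\la)$.
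\end{theorem}
\begin{proof}
We use induction on $n$. If $m=k$, take $\Phi^k_k=\gamma^k_k$. Let $m>k$, and abbreviate $V=V^m_k$, $W=W^m_k$, $\gamma=\gamma^m_k$. Put
\begin{align*}
V'&=V^{m-1}_{k-1}\otimes_{Q_{k-1}}Q_k, & V''&=V^m_{k+1},\\
W'&=Q_k\otimes_{Q_{k-1}}W^{m-1}_{k-1}, & W''&=W^m_{k+1},
\end{align*}
with $V'=W'=0$ if $k=0$. By induction and $(\mathrm S_m)$, all four are projective over $Q_k$. We have $(W')^\vee=(W^{m-1}_{k-1})^\vee\otimes_{Q_{k-1}}Q_k$. So we may define $\gamma'=\gamma^{m-1}_{k-1}\otimes1$ and $\Phi'=\Phi^{m-1}_{k-1}\otimes1$ from $V'$ to $(W')^\vee$. By \eqref{eq:dual}, the duals of $W''$ over $Q_k$ and over $Q_{k+1}$ are both identified with $(W'')^*$. We regard $\gamma''=\gamma^m_{k+1}$ and $\Phi''=\Phi^m_{k+1}$ as maps into this module.

\emph{Step 1: there are exact sequences}
\begin{equation}\label{eq:ses}
0\to V'\to V\to V''\to0,\qquad 0\to W'\to W\to W''\to0,
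\end{equation}
\emph{and the pairing restricts to that given by $\gamma'$ on $W'\times V'$.}

For $k=0$ this holds because $J_0=J_1=0$. Let $k\ge1$, and put $u=e_{m-1}e_{m-2}\cdots e_k$ and $u'=e_k\cdots e_{m-2}e_{m-1}$. Both commute with $A_{k-1}$. By (J1) and (J3), $A_me_k=A_mu=A_{m-1}u$. Hence $A_mJ_{k+1}=A_{m-1}uA_k$. So $x\otimes a\mapsto xu\otimes a$ maps $V'$ onto the kernel of the quotient map $V\to V''$. Likewise $a\otimes y\mapsto a\otimes u'y$ maps $W'$ onto the kernel of $W\to W''$.

For $b\in A_{m-1}$ we have $E_m(u'bu)=e_k\cdots e_{m-2}E_{m-1}(b)e_{m-2}\cdots e_k$. Iterating,
$$E^m_k(u'bu)=E^{m-1}_{k-1}(b).$$
Thus the pairing pulls back to that given by $\gamma'$. By induction $\gamma'$ is invertible over $F$. As $V'$ and $W'$ are torsion free, the two maps are injective.

\emph{Step 2: an orthogonal splitting over $F$.}

Let $z=z_{k+1}$ and $\theta=\theta_{k,k+1}$. The maps $x\mapsto xz$ and $y\mapsto zy$ induce $Q_k$-linear splittings of \eqref{eq:ses} over $F$. Since $zJ_{k+1}=0$, we have $E^m_{k+1}(zyx)=0$ for $x\in A_mJ_{k+1}$, and $E^m_{k+1}(yxz)=0$ for $y\in J_{k+1}A_m$. So $\gamma$ is block diagonal for these splittings. By \eqref{eq:theta},
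$$\tau_k\bigl(\overline{E^m_k(zyxz)}\bigr)=\tau_{k+1}\bigl(\overline{E^m_{k+1}(yx)}\,\theta\bigr).$$
Hence the blocks are $\gamma'$ and $\gamma''\Theta$, where $\Theta$ is right multiplication by $\theta$ on $(V'')^F$.

\emph{Step 3: the determinant.}

Since $V''$ and $W''$ are projective over $Q_k$, the sequences \eqref{eq:ses} also split over $R$. In particular $V$ and $W$ are projective. Use such splittings to define $\Phi^m_k=\Phi'\oplus\Phi''$. They differ from the splittings of Step 2 by unipotent $Q_k$-automorphisms of $V^F$ and $W^F$. These do not affect the determinant on $V\otimes S^\la_F$, which is therefore that of
$$(\Phi')^{-1}\gamma'\ \oplus\ (\Phi'')^{-1}\gamma''\,\Theta.$$
Restricting and inducing $S^\la_F$ gives
$$V'\otimes_{Q_k}S^\la_F=\bigoplus_{\nu\nearrow\la}V^{m-1}_{k-1}\otimes_{Q_{k-1}}S^\nu_F,\qquad
V''\otimes_{Q_k}S^\la_F=\bigoplus_{\la\nearrow\mu}V^m_{k+1}\otimes_{Q_{k+1}}S^\mu_F.$$
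On the summand belonging to $\mu$, which has dimension $b_{n-1}(\mu)$, the map $\Theta$ is the scalar $D_\mu/D_\la$. By induction, the total dimension is $b_n(\la)$ and the determinant is the right side of \eqref{eq:rec}.
\end{proof}

\begin{corollary}\label{cor:simple}
Assume {\rm(T)} and $(\mathrm S_m)$.
\begin{enumerate}
\item Let $\la\in\Gamma_k$, $k\le m$ and $n=2m-k$. Then $P_n(\la)\in R$, and $\gamma^m_{S^\la_K}$ is injective if and only if $P_n(\la)\ne0$ in $K$.
\item If in addition $k\ge1$, or $E_1$ is onto over $K$, then $\Delta_n(S^\la_K)$ is simple if and only if $S^\la_K$ is simple and $P_n(\la)\ne0$ in $K$.
\item Suppose $m\ge1$ and $A_0=A_1=R$, and write $\Gamma_0=\{\emptyset\}$, $\Gamma_1=\{\square\}$. Then $\Delta_{2m}(S^\emptyset_K)$ is simple if and only if $P_{2m-1}(\square)\ne0$ in $K$, even if $E_1=0$ over $K$.
\item Let $m\ge1$, and let $\epsilon\in\{0,1\}$ have the parity of $m+1$. Then $A_{m+1}^K$ is semisimple if and only if $Q^K_{m+1},Q^K_{m-1},\dots,Q^K_\epsilon$ are semisimple and $P_{2m-\epsilon}(\la)\ne0$ in $K$ for all $\la\in\Gamma_\epsilon$.
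\end{enumerate}
\end{corollary}
\begin{proof}
Since $W^m_k$ is projective, $\gamma^m_M=\gamma^m_k\otimes M$ for every $M$. By the theorem, $P_n(\la)$ is the determinant of an endomorphism of the projective $R$-module $V^m_k\otimes S^\la$. Determinants commute with base change, which gives (1). Part (2) follows from Proposition \ref{prop:simple}.

For (3), put $\delta=E_1(1)$, which is non-zero in $R$ by (T). Then $E^m_0=\delta E^m_1$. Divide the pairing on $\Delta_{2m}(S^\emptyset)$ by $\delta$ and specialize. The result is the non-zero pairing $E^m_1(yx)$, and its kernel is a proper $A_{2m}^K$-submodule. By (1), the kernel vanishes exactly when $P_{2m-1}(\square)\ne0$. In that case $\Delta_{2m-1}(S^\square_K)$ is simple by (2). By the proof of Lemma \ref{lem:bend}, this module is the restriction of $\Delta_{2m}(S^\emptyset_K)$, which is therefore simple too.

For (4), note that $V^m_\epsilon=A_m$, and that $(\Phi^m_\epsilon)^{-1}\gamma^m_\epsilon$ has determinant $\prod_\la P_{2m-\epsilon}(\la)^{\dim S^\la_F}$ on it. Now apply Theorem \ref{thm:ss}.
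\end{proof}

\subsection{A condition on individual weights}
The condition $n\le n_0$ inspects the weights one at a time. The following is its analogue for a single module.

\begin{proposition}\label{prop:local}
Assume {\rm(T)} and $(\mathrm S_m)$, and let $R$ be integrally closed. Let $\la\in\Gamma_k$, and suppose $P_{2m-k}(\la)\ne0$ in $K$. Then $D_\la/D_\mu$ is $K$-evaluable for every $\mu$ with $|\mu|\le m$ that can be reached from $\la$ by upward steps.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:simple}(2) and Corollary \ref{cor:simple}(1), we may assume $|\mu|=m$. Replace $R$ by $R_{\mathfrak p}$, so that $\gamma^m_k\otimes S^\la$ is invertible over $R$. Let $\pi:V^m_k\to Q_m$ be the quotient map, and define $\iota:Q_m\to(W^m_k)^*$ by $\iota(\xi)(y)=\tau_m(\bar y\xi)$. By \eqref{eq:theta}, $\gamma^m_k(xz_m)=\iota(\bar x\theta_{k,m})$. So $\pi(\gamma^m_k)^{-1}\iota$ is right multiplication by $\theta_{k,m}^{-1}$. This operator therefore preserves the lattice $Q_m\otimes_{Q_k}S^\la$, and its eigenvalue $D_\la/D_\mu$ is integral over $R$.
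\end{proof}

The converse holds for the three families of \cite{GW}; see Theorem \ref{thm:explicit}. It fails in general.

\begin{example}
The blob algebra \cite{MS} over $\Z[\delta,\kappa]$ is generated by the Temperley--Lieb elements and an idempotent $b\in A_1$, where $e_1be_1=\kappa e_1$ and $b$ commutes with $e_2,e_3,\dots$. Here $Q_j=R\times R$ for $j\ge1$, and $\Gamma$ is the line $\Z$ rooted at $0$. We have $D_1=\kappa$, $D_{-1}=\delta-\kappa$ and $D_2=\delta\kappa-1$. The three walks of length $3$ to the vertex $1$ give $P_3(1)=D_{-1}D_2$. This vanishes at $\delta=\kappa=2$ in $\mathbb Q$, although $D_1/D_2$ evaluates to $2/3$.
\end{example}

\section{Examples}\label{sec:ex}
We use the presentations of the Brauer, BMW and $q$-Brauer algebras in \cite[Section 4]{GW}, but we do not invert $\delta$. For the Brauer algebras, $R=\Z[\delta]$. For the other two, $R=\Z[q^{\pm1},r^{\pm1},(q-q^{-1})^{-1}]$, with
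$$\delta=1+\frac{r-r^{-1}}{q-q^{-1}}\quad\text{(BMW)},\qquad \delta=\frac{r-r^{-1}}{q-q^{-1}}\quad\text{($q$-Brauer)}.$$

\subsection{Hecke algebras}
In these three cases $Q_j$ is the group algebra or the Hecke algebra of $\mathfrak S_j$, and $\Gamma$ is Young's lattice. The algebra $Q_j$ is free over $Q_{j-1}$ on either side. The coefficient of the identity in the basis $(T_w)$ is a symmetrizing trace. Up to a unit, $c_\la$ is the product of the hook lengths of $\la$, or of the corresponding $q$-integers; see \cite{Ma}. So $(\mathrm S_m)$ holds for all $m$. We take the cell (Specht) modules as the forms $S^\la$.

\subsection{Brauer, BMW and $q$-Brauer algebras}
For Brauer diagrams, and for BMW tangles \cite{MW}, let $E_n$ close the last strand. For $x\in A_n$ and $y\in A_{n+1}$, the identities
\begin{gather*}
e_nxe_n=E_n(x)e_n,\qquad E_{n+1}(xe_n)=x,\\
ye_n=E_{n+1}(ye_n)e_n,\qquad e_ny=e_nE_{n+1}(e_ny)
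\end{gather*}
are isotopies, as are (J1) and the commutation in (J2). Thus (J1)--(J3) hold. For the $q$-Brauer algebras we use the twisted embeddings of \cite{GW}, and verify (J1)--(J3) over $R$ in Appendix \ref{app}. Axiom (T) concerns only $F$, and is proved for all three families in \cite[Section 4]{GW}.

\begin{remark}\label{rem:cell}
The cellular bases recalled in \cite[Section 4]{GW} consist of elements $g_u\,f\,m^\la_{\mathfrak{st}}\,g_v^*$. Here $m^\la_{\mathfrak{st}}$ lifts a cellular basis element of $Q_k$, and $u,v$ range over $b_n(\la)/\dim S^\la_F$ coset representatives. (For the $q$-Brauer algebra these bases are stated with $\delta$ inverted.) Under Lemma \ref{lem:bend}, the elements $g_uf$ and $fg_u^*$ give $Q_k$-bases of $V^m_k$ and $W^m_k$, and the cell module is $\Delta_n(S^\la)$.

Write $fg_u^*g_vf=c_{uv}f$ with $c_{uv}\in A_k$. Let $\rho_\la$ be the matrix representation on $S^\la$, and $G^\la$ the Gram matrix of $S^\la$. The Gram matrix of the cell module has blocks $G^\la\rho_\la(c_{uv})$. By Theorem \ref{thm:gram}, its determinant is, up to a unit,
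$$(\det G^\la)^{b_n(\la)/\dim S^\la_F}\,P_n(\la).$$
\end{remark}

\subsection{Kadar--Yu algebras}
Fix $h\ge2$ and let $R=\mathbb C[\delta]$. The Brauer diagrams of height at most $h-2$ span a subcategory of the Brauer category \cite{KMY}. It contains the Temperley--Lieb diagrams, and is stable under flipping diagrams and under adding a strand on the right. Its endomorphism algebras $A_n$ are the Kadar--Yu algebras. They are generated by the $e_i$ and $\mathfrak S_{\min(n,h)}$, and $Q_n=R\,\mathfrak S_{\min(n,h)}$; see \cite[Section 2.1]{MM}.

The closure $E_n$ is composed of an added strand, a cup and a cap, so it maps $A_n$ to $A_{n-1}$. The identities above then give (J1)--(J3). For diagrams $x,y$ in $A_n$, $\Tr_n(xy)$ is a power of $\delta$. Its exponent is $n$ if $y$ is the flip of $x$, and is smaller otherwise. Hence (T) holds. Axiom $(\mathrm S_m)$ holds for all $m$, with constant Schur elements, because complex group algebras are semisimple.

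\section{Explicit determinants and simplicity criteria}\label{sec:explicit}
\subsection{Weights}
For a Young diagram $\la$ with transpose $\la'$, put $x_i=\la_i-i$ and $y_j=j-1-\la'_j$ for $i,j\ge1$. Then $\Z$ is the disjoint union of $\{x_i\}$ and $\{y_j\}$, and $(i,j)\in\la$ if and only if $x_i>y_j$. Give the box $(i,j)$ the entry
$$a_\la(i,j)=\begin{cases}x_i+x_j&\text{if }i\le j,\\ y_i+y_j&\text{if }i>j.\end{cases}$$
For a function $\varphi(a)$ of an integer $a$, let $D_\la[\varphi]=\prod_{(i,j)\in\la}\varphi(a_\la(i,j))$.

The weights were computed by Wenzl \cite{W1,W2,W4} and are collected in \cite[Section 5]{GW}. Multiplication by $c_\la$ cancels their denominators, and leaves
\begin{equation}\label{eq:weights}
D_\la\doteq\begin{cases}
D_\la[\delta+a]&\text{(Brauer)},\\
D_\la[r^2q^{2a}-1]&\text{($q$-Brauer)},\\
D_\la[rq^{1+a}-1]\;D_{\la'}[rq^{-1-a}+1]&\text{(BMW)}.
\end{cases}
\end{equation}
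In the last line we have regrouped the factors, using $a_\la(i,j)=-2-a_{\la'}(j,i)$ for $i\ne j$.

Let $\mathcal Y$ be the set of integer sequences $y$ with $y_j=j-1$ for all large $j$. We identify Young diagrams with the strictly increasing sequences in $\mathcal Y$. Let $N_a(y)$ be the number of pairs $i<j$ with $y_i+y_j=a$.

\begin{lemma}\label{lem:pairs}
The number of boxes of $\la$ with entry $a$ is $N_a(\la)-N_a(\emptyset)$.
\end{lemma}
\begin{proof}
We show that the Laurent series $\sum_{(i,j)\in\la}t^{a_\la(i,j)}$ and $\sum_{i<j}t^{y_i+y_j}$ change by the same amount when a box $(p,c)$ is added. Let $\kappa=c-p$ and $Y=\{y_j:j\ne c\}$. Then $x_p$ rises from $\kappa-1$ to $\kappa$, and $y_c$ falls from $\kappa$ to $\kappa-1$. So the second series changes by $(t^{\kappa-1}-t^\kappa)\sum_{z\in Y}t^z$.

Let $\beta$ be $x_c+1$, $1$ or $y_p$, according as $p<c$, $p=c$ or $p>c$. The new box has entry $\kappa-1+\beta$. Two kinds of old entries change. The first kind lie on or above the diagonal, in row or column $p$. In the three cases their other index $i$ ranges over $i<c$, $i<p$ and $i\le\la'_p$. The second kind lie below the diagonal, in row or column $c$. Their other index $j\ne c$ ranges over $j\le\la_c$, $j<c$ and $j<p$. When $p<c$, the box $(p,p)$ contributes $(t^\kappa-t^{\kappa-1})(t^\kappa+t^{\kappa-1})$. In every case the first series changes by
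$$t^{\kappa-1+\beta}+(t^\kappa-t^{\kappa-1})\Bigl(\sum_{z\ge\beta,\ z\notin Y}t^z-\sum_{z<\beta,\ z\in Y}t^z\Bigr).$$
The expression in large parentheses equals $t^\beta/(1-t)-\sum_{z\in Y}t^z$, and the claim follows.
\end{proof}

\subsection{A closed formula}
Substituting $D_\la[\varphi]$ for $D_\la$ in \eqref{eq:P} gives a product
$$\Pi_{\la,n}[\varphi]=\prod_{a\in\Z}\varphi(a)^{\alpha_a(\la,n)},$$
whose exponents do not depend on $\varphi$. By Lemma \ref{lem:pairs} and \eqref{eq:rec}, they vanish for $n=|\la|$, and for $n>|\la|$ they satisfy
\begin{equation}\label{eq:alpha}
\alpha_a(\la,n)-\sum_{\mu\sim\la}\alpha_a(\mu,n-1)=\sum_{\la\nearrow\mu}\bigl(N_a(\mu)-N_a(\la)\bigr)b_{n-1}(\mu).
\end{equation}
Here $y'\sim y$ means $y'=y\pm\mathbf 1_l$ for some $l$, where $\mathbf 1_l$ is the $l$-th unit vector.

Extend $b_n$ to an alternating function on $\mathcal Y$; in particular it is zero on sequences with a repeated entry. Then
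\begin{equation}\label{eq:b}
b_n(y)=\sum_{y'\sim y}b_{n-1}(y')\qquad(y\in\mathcal Y,\ n\ge1),
\end{equation}
since both sides are alternating and agree on Young diagrams. For the sequence $y$ of $\la$, let
$$Z(\la,s)=\{\,y_i+y_j-t\ :\ i<j,\ 1\le t\le s,\ y-t\mathbf 1_i-t\mathbf 1_j\text{ has distinct entries}\,\}.$$
The formula below has the shape of the Shapovalov and Jantzen determinant formulas. The reflections in its proof are those that govern the blocks of the Brauer algebra in \cite{CDM}.

\begin{proposition}\label{prop:closed}
Let $n=|\la|+2s$, and let $y$ be the sequence of $\la$.
\begin{enumerate}
\item $\displaystyle\Pi_{\la,n}[\varphi]=\prod_{t=1}^s\ \prod_{i<j}\varphi(y_i+y_j-t)^{\,b_n(y-t\mathbf 1_i-t\mathbf 1_j)}$.
\item $\alpha_a(\la,n)$ is positive if $a\in Z(\la,s)$, and zero otherwise.
\item If $a\in Z(\la,s)$, there is $\mu\supset\la$ with $|\mu|\le|\la|+s$ and $N_a(\mu)=N_a(\la)+1$.
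\end{enumerate}
\end{proposition}
\begin{proof}
(1) Fix $a$. For $i<j$ and any $y\in\mathcal Y$, put $h(y)=y_i+y_j-a$ and $\sigma y=y-h(y)(\mathbf 1_i+\mathbf 1_j)$. Thus $\sigma$ replaces $(y_i,y_j)$ by $(a-y_j,a-y_i)$, and it preserves $\sim$. Writing $\chi$ for the indicator of a condition, put
$$X^{ij}_n(y)=\chi(h(y)>0)\,b_n(\sigma y),\qquad X_n=\sum_{i<j}X^{ij}_n.$$
The reflection $\sigma$ increases the size $\sum_l(l-1-y_l)$ by $2h(y)$. So the sum is finite, and $X_{|\la|}(\la)=0$. Also $X_n$ is alternating. We must show $X_n(\la)=\alpha_a(\la,n)$.

By \eqref{eq:b},
$$X^{ij}_n(y)-\sum_{y'\sim y}X^{ij}_{n-1}(y')=\sum_{y'\sim y}\bigl(\chi(h(y)>0)-\chi(h(y')>0)\bigr)b_{n-1}(\sigma y').$$
If $h(y)=1$, the right side is $b_{n-1}(y-\mathbf 1_i)+b_{n-1}(y-\mathbf 1_j)$. If $h(y)=0$, it is the negative of that sum, because then $\sigma(y+\mathbf 1_i)=y-\mathbf 1_j$ and $\sigma(y+\mathbf 1_j)=y-\mathbf 1_i$. Otherwise it is zero. In all cases it equals
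$$\sum_l\bigl(\chi(h(y-\mathbf 1_l)=0)-\chi(h(y)=0)\bigr)\,b_{n-1}(y-\mathbf 1_l).$$
Summing over $i<j$ shows that $X_n(\la)$ satisfies \eqref{eq:alpha}. This proves (1).

(2) If $a\notin Z(\la,s)$, the exponent is zero by (1). Let $a\in Z(\la,s)$, and put $\zeta_l=y_l-a/2$. Call $l$ \emph{free} if $\zeta_l+\zeta_{l'}\ne0$ for all $l'\ne l$. For $i<j$ with $t=\zeta_i+\zeta_j>0$, the sequence $y-t\mathbf 1_i-t\mathbf 1_j$ arises by replacing $(\zeta_i,\zeta_j)$ with $(-\zeta_j,-\zeta_i)$. It has distinct entries exactly when $i$ and $j$ are free.

Take such a free pair with $t$ minimal, so $t\le s$ and $|\zeta_i|<\zeta_j$. The permutation that sorts the new sequence has sign
$$\prod_{l\ne i,j}\operatorname{sgn}\frac{(\zeta_l+\zeta_j)(\zeta_l+\zeta_i)}{(\zeta_l-\zeta_i)(\zeta_l-\zeta_j)}=(-1)^{\#\{l\,:\,|\zeta_i|<|\zeta_l|<\zeta_j\}}.$$
No index $l$ counted here is free. Otherwise $\zeta_i+\zeta_l$ (if $\zeta_l>0$) or $\zeta_l+\zeta_j$ (if $\zeta_l<0$) would lie strictly between $0$ and $t$. So these indices come in pairs with opposite values of $\zeta$, and the sign is $+1$. Hence every non-zero term of $X_{|\la|+2t}(\la)$ is positive, and $\alpha_a(\la,|\la|+2t)>0$.

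Now apply Corollary \ref{cor:simple}(1) to the Brauer algebra. It shows that all exponents are non-negative. It also shows that $\alpha_a(\la,|\la|+2t)>0$ if and only if $\gamma^{|\la|+t}_{S^\la_K}$ is not injective for $K=\mathbb Q$ and $\delta=-a$. By Proposition \ref{prop:simple}(2), this persists when $t$ is increased to $s$.

(3) With $i,j,t$ as above, let $\mu$ be obtained by sorting $y-t\mathbf 1_i$. This replaces $\zeta_i$ by $-\zeta_j$. The entries stay distinct because $j$ is free. No pair with $\zeta$-sum zero is lost, because $i$ is free, and exactly one is gained.
\end{proof}

\subsection{Brauer, BMW and $q$-Brauer algebras}
\begin{theorem}\label{thm:explicit}
Let $n=|\la|+2s$. Then
$$P_n(\la)\doteq\begin{cases}
\Pi_{\la,n}[\delta+a]&\text{(Brauer)},\\
\Pi_{\la,n}[r^2q^{2a}-1]&\text{($q$-Brauer)},\\
\Pi_{\la,n}[rq^{1+a}-1]\;\Pi_{\la',n}[rq^{-1-a}+1]&\text{(BMW)}.
\end{cases}$$
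Let $R\to K$ be any specialization to a field, and suppose $\la\ne\emptyset$ or $\delta\ne0$ in $K$. The following are equivalent.
\begin{enumerate}
\item $\Delta_n(S^\la_K)$ is simple.
\item $S^\la_K$ is simple, and $D_\la/D_\mu$ is $K$-evaluable for all $\mu\supset\la$ with $|\mu|\le|\la|+s$.
\item $S^\la_K$ is simple, and the following hold in $K$ for all $a\in Z(\la,s)$ and $a'\in Z(\la',s)$:
$$\begin{array}{ll}
\delta\ne-a&\text{(Brauer)},\\
r^2\ne q^{-2a}&\text{($q$-Brauer)},\\
r\ne q^{-1-a}\text{ and }r\ne-q^{1+a'}&\text{(BMW)}.
\end{array}$$
\end{enumerate}
For any $\delta$ and $s\ge1$, $\Delta_{2s}(S^\emptyset_K)$ is simple if and only if $\Delta_{2s-1}(S^\square_K)$ is simple.
\end{theorem}
\begin{proof}
The formula follows from \eqref{eq:weights}. Conditions (1) and (3) are equivalent by Corollary \ref{cor:simple}(2) and Proposition \ref{prop:closed}(2). They imply (2) by Proposition \ref{prop:local}.

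Suppose one of the inequalities in (3) fails, so that the corresponding factor $\varphi(a)$ lies in $\mathfrak p$. The ring $R$ is factorial, and in each line of \eqref{eq:weights} the distinct factors are pairwise coprime. Apply Proposition \ref{prop:closed}(3) to $\la$, or to $\la'$ for the second BMW factor. With Lemma \ref{lem:pairs}, it gives $\mu\supset\la$ with $|\mu|\le|\la|+s$ such that $\varphi(a)$ divides the reduced denominator of $D_\la/D_\mu$. So (2) fails.

The last assertion follows from Corollary \ref{cor:simple}(2) and (3).
\end{proof}

\begin{example}
For $\la=\square$ we have $y=(-1,1,2,3,\dots)$ and $\Pi_{\square,3}[\varphi]=\varphi(-1)^2\varphi(2)$. For the $q$-Brauer algebra this is $(r^2q^{-2}-1)^2(r^2q^4-1)$. From the definition,
$$Z(\square,1)=\{-1,2\},\qquad Z(\square,3)=\{-3,-2,-1,1,2,4,6\}.$$
Lowering the entries $2$ and $3$ by $5$ shows that $0\in Z(\square,s)$ for $s\ge5$.
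\end{example}

The next result covers the parameters excluded in \cite[Theorem A]{RSS} and in \cite{GW}.

\begin{theorem}
Let $K$ be a field, let $q\in K^\times$ with $q^2\ne1$, and let $r=\pm1$, so that $\delta=0$. Let $\ell\le\infty$ be the order of $q^2$. For $n\ge2$, the $q$-Brauer algebra $\qBr_n^K$ is semisimple if and only if either $n=3$ and $\ell\ge4$, or $n=5$ and $\ell\ge7$.
\end{theorem}
\begin{proof}
Since $E_1=0$, Theorem \ref{thm:ss} rules out even $n$. Let $n$ be odd. The Hecke algebras $Q^K_n,Q^K_{n-2},\dots$ are all semisimple exactly when $\ell>n$. By Corollary \ref{cor:simple}(4), the remaining condition is $P_{2n-3}(\square)\ne0$. This says that $q^{2a}\ne1$ for all $a\in Z(\square,n-2)$. By the example, it fails for $n\ge7$, adds nothing for $n=3$, and excludes only $\ell=6$ for $n=5$.
\end{proof}

\subsection{Kadar--Yu algebras}
The vertices of $\Gamma$ are the pairs $(k,\la)$ with $|\la|=\min(k,h)$. The graph is Young's lattice up to level $h$, with an infinite ray attached to each vertex at that level. Let $d_\la=D_\la[\delta+a]/c_\la$ be the weight for the Brauer algebra.

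\begin{theorem}
Put $d_{(k,\la)}=d_\la$ for $k\le h$. For $|\la|=h$ and $k>h$, put
$$d_{(h+1,\la)}=\delta d_\la-\sum_{\nu\nearrow\la}d_\nu,\qquad d_{(k+1,\la)}=\delta d_{(k,\la)}-d_{(k-1,\la)}.$$
Up to a non-zero constant, the Gram determinant of every standard module of the Kadar--Yu algebra $A_n$ is the product \eqref{eq:P} formed with these polynomials.
\end{theorem}
\begin{proof}
For $k\le h$, $A_k$ is the Brauer algebra, so the weights agree. Over $F$, the branching diagram of $(A_k)$ arises from $\Gamma$ by reflections, and a reflected vertex keeps its weight for $\Tr$; this is the basic construction \cite[Section 1]{W1}. Decompose a minimal idempotent $p\in z_kA_k^F$ in $A_{k+1}^F$. Since $\Tr_{k+1}(p)=\delta\Tr_k(p)$, we find that $\delta$ times the weight of a vertex is the sum of the weights of its neighbours. This is the stated recursion. The Schur elements and the Gram determinants of the Specht modules are non-zero constants, so Theorem \ref{thm:gram} gives the result.
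\end{proof}

\begin{example}
For $h=3$ and $\la=(2,1)$, we get $3d_{(4,\la)}=\delta^4-7\delta^2+3$, and
$$P_5\bigl((3,\la)\bigr)\doteq\delta(\delta-2)^3(\delta+2)(\delta+4)(\delta^4-7\delta^2+3)^2.$$
This agrees with the $14\times14$ determinant computed directly in \cite[Section 2.2]{MM}.
\end{example}

\appendix
\section{The $q$-Brauer tower without inverting $\delta$}\label{app}
The algebra $\qBr_M$ has Hecke generators $g_1,\dots,g_{M-1}$ and a further generator $e$. It is free over $R$ \cite[Theorem 3.8]{W3}, so identities proved after inverting $\delta$ hold over $R$.

Following \cite{GW}, put $\se_1=e$ and $\se_{j+1}=\operatorname{Ad}(g_j^{\pm1}g_{j+1}^{\pm1})(\se_j)$. Here and below the upper sign is used for odd $j$ and the lower sign for even $j$. Let $\qBr_{j,M}$ be generated by $\se_j,g_j,\dots,g_{M-1}$, with $\qBr_{j,M}=R$ for $j\ge M$. We quote the following from \cite[Section 4.4 and Appendix A.2]{GW}.
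\begin{enumerate}
\item[(a)] The shift $e\mapsto\se_j$, $g_i\mapsto g_{i+j-1}$ is an isomorphism $\qBr_{M-j+1}\to\qBr_{j,M}$.
\item[(b)] The $\se_j$ satisfy the Temperley--Lieb relations, and $\se_j\se_{j+2}=\se_jG\se_j$, where $G=g_{j+1}g_{j+2}g_j^{-1}g_{j+1}^{-1}$.
\item[(c)] Over $F$, the Markov trace is non-degenerate on each $\qBr_{j,M}$, and $\tr(x\se_j)=\delta^{-1}\tr(x)$ for $x\in\qBr_{j+1,M}$.
\end{enumerate}
By (a), $g_j\se_j=\se_jg_j=q\se_j$, $\ \se_jg_{j+1}\se_j=r\se_j$ and $\se_jg_{j+1}^{-1}\se_j=r^{-1}\se_j$. Hence
\begin{equation}\label{eq:ee}
\se_{j+1}\se_j\doteq g_j^{\pm1}g_{j+1}^{\pm1}\se_j,\qquad \se_j\se_{j+1}\doteq\se_jg_{j+1}^{\mp1}g_j^{\mp1}.
\end{equation}

Set $A_n=\qBr_{M-n+1,M}\cong\qBr_n$ and $e_n=\se_{M-n}$. The shift by two identifies this finite tower with the beginning of the tower for $M+2$. So for either parity of $M$ we obtain an infinite tower.

\begin{lemma}
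This is a Jones tower over $R$, and $E^n_0=\delta^n\tr$ on $A_n^F$.
\end{lemma}
\begin{proof}
Axiom (J1) is part of (b). Put $\se=\se_j$, $C=\qBr_{j,M}$, $B=\qBr_{j+1,M}$ and $A=\qBr_{j+2,M}$. Let $H\supseteq H'\supseteq H''$ be their Hecke subalgebras. By (a) and (b), $\se$ commutes with $A$. In what follows, terms involving undefined generators are omitted.

Let $L$ be generated by $g_j$ and $H''$. The corresponding parabolic subgroup has three double cosets, with minimal representatives $1$, $s_{j+1}$ and $s_{j+1}s_{j+2}s_js_{j+1}$. The element $G$ agrees with the basis element of the third modulo shorter basis elements. Therefore $H=L+Lg_{j+1}L+LGL$. As $L\se=\se L=H''\se$, (b) gives $\se H\se\subseteq A\se$. So $H\se A$ is a left ideal of $C$, and it equals $C\se$. In particular $\se C\se\subseteq A\se$, which proves (J2).

Next, $H=H'+H'g_j^{\pm1}H'$ and $H'=H''+H''g_{j+1}^{\pm1}H''$. Both $g_j$ and $\se$ commute with $H''$. By \eqref{eq:ee},
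$$H\se=H'\se+H'g_j^{\pm1}g_{j+1}^{\pm1}\se H''=H'\se+H'\se_{j+1}H''\se\subseteq B\se.$$
Hence $C\se=H\se A=B\se$. The mirror argument, with the opposite signs, gives $\se C=\se B$.

If $x\in B$ and $x\se=0$, then $\tr(Bx)=0$ by (c), so $x=0$. This completes (J3). Finally, taking the trace of $e_nxe_n=E_n(x)e_n$ gives $\tr(E_n(x))=\delta\tr(x)$.
\end{proof}

\end{document}
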